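# Spaces of Initial Conditions for Schlesinger Transformations in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the geometric description of difference Painlevé equations to Schlesinger transformations of Fuchsian systems with any number of accessory parameters. For every primitive basic spectral type outside four explicit series, and for generic characteristic indices, we construct a projective variety on which all Schlesinger transformations are isomorphisms in codimension one. We compute its divisor class group and show that the dynamic acts on it by Kac's translation formula, with an explicit quadratic form. Singularity confinement, irreducibility and exact degrees of $\tau$-functions, and exactly quadratic degree growth follow.

## 1. Introduction

Much of what is known about the Painlevé equations comes from two descriptions. The analytic one says that they govern monodromy preserving deformations of linear systems. The geometric one says that each of them becomes regular on a rational surface, Okamoto's *space of initial conditions*. H. Sakai [Sak] showed that the second description also governs discrete Painlevé equations. Such an equation is an isomorphism between members of a family of rational surfaces. It preserves an anticanonical divisor and acts on the Picard lattice as a translation. From this linear action one reads off its singularities, its $\tau$-functions and the quadratic growth of its degrees [Tak1].

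The analytic side of the difference case is given by *Schlesinger transformations*, which shift the characteristic indices of a Fuchsian system by integers and keep its monodromy [JM]. They act on the space of accessory parameters, whose dimension $2N$ is determined by the spectral type. Katz's addition and middle convolution are compatible with monodromy [Kat, DR] and reduce every non-rigid type to a *basic* one.

For $N=1$ the primitive basic types are
$$(11,11,11,11),\quad (111,111,111),\quad (22,1111,1111),\quad (33,222,111111).\tag{1.1}$$
P. Boalch [Boa] identified the Schlesinger transformations of the last three with the difference Painlevé equations of symmetry $E_6^{(1)},E_7^{(1)},E_8^{(1)}$. Building on [DST], A. Dzhamay and T. Takenawa [DT] found the surfaces and translations for the second and third types by resolving the maps explicitly. Their paper is our starting point. Recently T. Matsumoto [Mat] described the moduli spaces of connections for the last two types in terms of Sakai surfaces.

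The following question remains: *does Schlesinger dynamic have such a geometric description when $N>1$?* In higher dimension one asks for projective varieties between which the maps are *pseudo-isomorphisms*, that is, isomorphisms outside subsets of codimension two.

Such varieties have been found by explicit blow-ups for several four-dimensional systems [CT], including the Fuji–Suzuki–Tsuda and Garnier systems [Tak2, Tak3]. In arbitrary dimension they are known for other special classes of maps [TT, KdV]. For general spectral types, Schlesinger transformations are isomorphisms of the non-compact moduli spaces of connections [Boa, IS]. E. Rains [Rai] obtains projective moduli spaces, related by birational maps, from sheaves on noncommutative surfaces. There are also determinant formulas for $\tau$-functions [IMT]. We know of no earlier determination, for general spectral types, of the lattice and the action on it.

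Our goal is to do this in every dimension. Let the spectral type be basic, with coprime multiplicities $m_{ij}$. For each $N\ge2$ we exclude four types, listed in Assumption 2.1. For generic indices $\theta$ we construct a projective variety $X_\theta$ with at most cyclic quotient singularities. Up to codimension two, it is the space of accessory parameters with two prime divisors $D$ and $\Theta$ added, and $-K_{X_\theta}=(N+1)D$. Its rational Picard group is spanned by $D$, $\Theta$ and classes $L(\nu)$ depending linearly on a shift $\nu$ of the indices.

The main result, Theorem 4.1, says that every Schlesinger transformation $S_\mu$ is a pseudo-isomorphism $X_\theta\dashrightarrow X_{\theta+\mu}$, and that
$$S_\mu^*D=D,\qquad S_\mu^*L(\nu)=L(\nu)+\langle\mu,\nu\rangle D,\qquad S_\mu^*\Theta=\Theta+L(\mu)+\tfrac12\langle\mu,\mu\rangle D,\tag{1.2}$$
where
$$\langle\mu,\nu\rangle=\sum_i\sum_{j<k}\min(m_{ij},m_{ik})\,(\mu_{ij}-\mu_{ik})(\nu_{ij}-\nu_{ik}).\tag{1.3}$$
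This is Kac's formula for a translation, although for $N>1$ the root system of the spectral type is not affine.

Several ingredients come from earlier work. Compactification by $\lambda$-connections is due to P. Deligne and C. Simpson [Sim]. Over a moduli space of bundles it gives a projective bundle, as in [BRg, LS]. The Picard group for the first type in (1.1) was studied in [AL]. Our dimension count adapts a lemma of V. Kac [Kac], and A. Soibelman [Soi] used a count of this kind to prove irreducibility of stacks of connections. What we add is a choice of parabolic weights for which no divisor is lost, the invariance of the divisor at infinity, and the multiplicities along it that produce (1.3).

Section 2 fixes the notation. In Section 3 we construct $X_\theta$ and compute its class group. In Section 4 we prove (1.2) and derive its consequences. Section 5 contains examples, including a comparison with [DT], and Section 6 lists what remains open.

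## 2. Preliminaries

### 2.1. Fuchsian Systems

Fix distinct points $z_1,\dots,z_n\in\mathbb C$ and consider systems of size $r\ge2$,
$$\frac{d\mathbf y}{dz}=A(z)\mathbf y,\qquad A(z)=\sum_{i=1}^n\frac{A_i}{z-z_i},\qquad \sum_{i=1}^nA_i=0.\tag{2.1}$$
Each $A_i$ is diagonalizable, with distinct eigenvalues $\theta_{ij}$ of multiplicities $m_{ij}$, $1\le j\le l_i$. Let $I$ be the set of pairs $(i,j)$, and write $u\cdot v=\sum u_{ij}v_{ij}$ on $\mathbb C^I$. The vector $m$ is the *spectral type*, and the Fuchs relation is $m\cdot\theta=0$. The *space of accessory parameters* $Y_\theta$ is the affine quotient of the set of such tuples by simultaneous conjugation.

A *part* of $m$ is a vector $a\in\mathbb Z^I$ with $0\le a_{ij}\le m_{ij}$, such that $|a|=\sum_ja_{ij}$ is independent of $i$ and $0<|a|<r$. Put $|m|=r$ and
$$(a,b)=a\cdot b-(n-2)|a||b|,\qquad (m,m)=2-2N.\tag{2.2}$$

**Assumption 2.1.** The type $m$ is *primitive*, $\gcd(m_{ij})=1$, and *basic*, $\sum_i\max_jm_{ij}\le(n-2)r$. It is not obtained by multiplying one of the types (1.1) by some $k\ge2$ and then replacing one multiplicity $k$ by $k-1,1$.

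A basic type has $N\ge1$. The four excluded types with a given $k$ have $N=k$.

**Assumption 2.2.** The indices are *generic*: $\theta_{ij}-\theta_{ik}\notin\mathbb Z$ for $j\neq k$, and $a\cdot\theta\notin\mathbb Z$ for every part $a$.

Since $m$ is primitive, no part is proportional to $m$. So this assumption removes only countably many hyperplanes. It is preserved by integer shifts of $\theta$. Both assumptions hold throughout.

**Lemma 2.3.** *Every part $a$ satisfies $(a,m-a)\le-2$.*

*Proof.* Order the multiplicities at each pole decreasingly. On the star-shaped graph with $n$ legs, let $\alpha$ have the value $r$ at the centre and $r-m_{i1}-\dots-m_{ij}$ at the $j$-th vertex of the $i$-th leg, $j<l_i$. Then (2.2) becomes the Cartan form, parts give vectors $0<\beta<\alpha$, and $\alpha$ lies in the fundamental region.

By W. Crawley-Boevey [CB, §5 and Theorem 8.1], applied with parameter zero, such an $\alpha$ satisfies $(\beta,\alpha-\beta)\le-2$ for all $0<\beta<\alpha$, except in the following cases.

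1. The graph is affine and $\alpha$ is a proper multiple of its null root.
2. There is a disconnecting edge with $\alpha=1$ at both ends.
3. A disconnecting edge joins a vertex with $\alpha=1$ to an extending vertex of an affine graph, which is one of the two sides and on which $\alpha$ is a multiple of the null root.

The first case is not primitive. Since $\alpha$ decreases strictly along each leg, the second is impossible, and the third gives exactly the excluded types. ∎

### 2.2. Schlesinger Transformations

We view (2.1) as the connection $\nabla=d-A(z)\,dz$ on the trivial bundle. More generally, consider logarithmic connections on a bundle $E$ over $\mathbb P^1$ for which $A_i=-\operatorname{res}_{z_i}\nabla$ is diagonalizable with eigenvalues $\theta_{ij}$. The residue theorem gives $\deg E=m\cdot\theta$. A proper nonzero invariant subbundle would have degree $a\cdot\theta$ for some part $a$, so all these connections are irreducible.

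Near $z_i$ the bundle splits uniquely into invariant analytic summands $E_{ij}$, on which $\nabla=d-\theta_{ij}\,dz/(z-z_i)$. For $\mu\in\mathbb Z^I$, the *Schlesinger transformation* $S_\mu$ replaces each $E_{ij}$ by $E_{ij}(\mu_{ij}z_i)$. It changes $\theta$ to $\theta+\mu$, and $S_\mu S_\nu=S_{\mu+\nu}$. It preserves the degree when $\mu$ lies in
$$\Lambda=\{\mu\in\mathbb Z^I: m\cdot\mu=0\}.$$
If the old and new bundles are both trivial, it is a rational gauge transformation $A\mapsto RAR^{-1}+R'R^{-1}$. The evolution equations of [DST, DT] are special cases.

The shifts $\mu_{ij}=c_i$ with $\sum c_i=0$ are scalar gauge transformations. They form a sublattice $\Lambda_0\subset\Lambda$, and (1.3) is positive definite on $\Lambda/\Lambda_0$.

### 2.3. Parabolic Bundles and $\lambda$-Connections

A *marking* consists of an ordering $\prec$ of the labels $j$ at each pole and of an integer shift of the indices. We again denote the shifted indices by $\theta$, and put $d=m\cdot\theta$. The variety $X_\theta$ will be defined using the natural ordering and $d=0$. The other markings are needed to factor $S_\mu$.

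A *parabolic bundle* of type $a$ is a vector bundle with an increasing flag in each fibre $E_{z_i}$, whose graded pieces $\operatorname{gr}_{ij}$ have dimensions $a_{ij}$ and come in the order $\prec$. Subbundles and quotients inherit flags. All morphisms, and the sheaves $\mathcal Hom$ and $\mathcal End$, are understood to preserve flags.

For bundles of types $a,a'$ and degrees $d_1,d_2$, the Euler characteristic of $\mathcal Hom(E,E')$ is
$$\chi(E,E')=|a||a'|+|a|d_2-|a'|d_1-\sum_i\sum_{j\prec k}a_{ij}a'_{ik}.\tag{2.3}$$
Hence $\chi(E,E')+\chi(E',E)=(a,a')$.

Let $\mathcal B$ be the stack of parabolic bundles of type $m$ and degree $d$. It is smooth and irreducible, of dimension $-\chi(E,E)=N-1$. Dimensions are those of stacks, so scalar automorphisms contribute $-1$. Put $e(E)=\dim\operatorname{End}E$. The *simple* bundles, those with $e(E)=1$, form an open substack $\mathcal B^s$. We call an open subset or substack *big* if its complement has codimension at least two.

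A *$\lambda$-connection* on $E$ is a map $\nabla:E\to E\otimes\Omega^1(z_1+\dots+z_n)$ with $\nabla(fs)=\lambda s\otimes df+f\nabla s$, such that $A_i=-\operatorname{res}_{z_i}\nabla$ preserves the flag and acts on $\operatorname{gr}_{ij}$ as $\lambda\theta_{ij}$. Let $\mathcal M$ be the stack of triples $(E,\lambda,\nabla)$, and $\mathcal M_\lambda$ its fibre over $\lambda\in\mathbb C$.

For $\lambda\ne0$ the flags are determined by $\nabla$. So $\mathcal M_1$ parametrizes the connections of Section 2.2, and for $d=0$ the locus where $E$ is trivial has coarse space $Y_\theta$. The objects of $\mathcal M_0$ are Higgs bundles. The group $\mathbb C^*$ scales $(\lambda,\nabla)$, and we put
$$\mathcal X=[\mathcal M/\mathbb C^*].$$

We need the local structure of $\mathcal M$. Let $\mathcal E_0$ be the traceless part of $\mathcal End(E)$. Then $\mathcal N=\mathcal E_0^\vee\otimes\Omega^1$ is the sheaf of traceless Higgs fields. Serre duality gives $\chi(\mathcal N)=N$ and $h^1(\mathcal N)=e(E)-1$.

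A $\lambda$-connection induces on $\det E$ the $\lambda$-multiple of the unique logarithmic connection with indices $\sum_jm_{ij}\theta_{ij}$. The local $\lambda$-connections with this property, with $\lambda$ allowed to be a function, form a vector bundle
$$0\to\mathcal N\to\mathcal A\to\mathcal O\to0,$$
and $H^0(\mathcal A)$ is the fibre of $\mathcal M$ over $E$. Cohomology and base change give the following facts.

**(A)** Locally over $\mathcal B$, the stack $\mathcal M$ is the kernel of a map of vector bundles whose ranks differ by $\chi(\mathcal A)=N+1$. So its components have dimension at least $2N$, and those of $\mathcal M_\lambda$ have dimension at least $2N-1$.

**(B)** The fibre of $\mathcal M_\lambda$ over $E$ is empty or has dimension $N+e(E)-1$.

**(C)** Over $\mathcal B^s$, the stack $\mathcal M$ is a vector bundle $J$. It fits in an exact sequence $0\to T^*\to J\xrightarrow{\lambda}\mathcal O\to0$, where $T^*$ is the cotangent bundle of the coarse space of $\mathcal B^s$.

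We also use a standard fact from deformation theory [BRm, IS].

**(D)** The map $\lambda:\mathcal M\to\mathbb C$ is smooth at every triple whose automorphisms are scalars.

Indeed, obstructions lie in $\mathbb H^2$ of the complex $[\nabla,\cdot\,]:\mathcal E_0\to\mathcal N$. This space is dual to the space of traceless endomorphisms commuting with $\nabla$.

## 3. The Space of Initial Conditions

### 3.1. Dimension Estimates

We first show that all divisors are visible over simple bundles.

**Proposition 3.1.** *For every marking the following hold.*

1. *$\mathcal B^s$ is big in $\mathcal B$.*
2. *$\mathcal M_0$ and $\mathcal M_1$ are irreducible of dimension $2N-1$, and the preimage of $\mathcal B^s$ is big in $\mathcal M_1$.*
3. *$\mathcal X$ is irreducible, and the bundle of lines $\mathbb P(J)\to\mathcal B^s$ is a big open substack of $\mathcal X$.*

*Proof.* We estimate the dimension of the stack of pairs $(E,\varphi)$ with $\varphi\in\operatorname{End}E$.

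First let $\varphi$ be nilpotent, on a parabolic bundle of any type. Filter $E$ by the subbundles $\ker\varphi^k$, and fix the types and degrees of the graded pieces $K_k$. Let $\mathcal P\supset\mathcal P^+$ be the subsheaves of $\mathcal End(E)$ that preserve, respectively lower, the filtration. Two filtrations of a vector space split simultaneously, so $\mathcal P/\mathcal P^+=\bigoplus\mathcal End(K_k)$. The infinitesimal automorphisms and first-order deformations of the filtered pair are $\mathbb H^0$ and $\mathbb H^1$ of
$$\operatorname{ad}\varphi:\mathcal P\to\mathcal P^+.$$

At the generic point of $\mathbb P^1$, the centralizer of $\varphi$ lies in $\mathcal P$ and has dimension $\sum(\operatorname{rk}K_k)^2=\operatorname{rk}\mathcal P-\operatorname{rk}\mathcal P^+$. Hence the cokernel of $\operatorname{ad}\varphi$ is a torsion sheaf, and $\mathbb H^2=0$. These pairs therefore form a stack of dimension at most
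$$\chi(\mathcal P^+)-\chi(\mathcal P)=-\sum_k\chi(K_k,K_k).$$

Now let $E$ have type $m$, and let $\varphi$ be non-scalar with $t$ distinct eigenvalues. Apply the estimate to each generalized eigenbundle. Altogether there are $s\ge\max(t,2)$ graded pieces, whose types $a_1,\dots,a_s$ are parts with sum $m$. By Lemma 2.3,
$$-\sum_k\chi(K_k,K_k)=-\tfrac12(m,m)+\tfrac12\sum_k(a_k,m-a_k)\le N-1-s.$$
The eigenvalues add $t$ parameters, and there are countably many choices of discrete data. So
$$\dim\{(E,\varphi):\varphi\text{ non-scalar}\}\le N-1,\qquad \dim\{(E,\varphi):\varphi\ne0\text{ nilpotent}\}\le N-3.\tag{3.1}$$

Let $\mathcal S\subset\mathcal B$ be the locus where $e(E)$ has a given value $e\ge2$. The first bound says $\dim\mathcal S+e\le N-1$, which proves (1). By (B), it also shows that the preimage of $\mathcal S$ in $\mathcal M_0$ has dimension at most $2N-2$.

Let $\mathcal S'\subset\mathcal S$ be the constructible locus of bundles that admit a connection. A connection induces one on each parabolic direct summand, by projection. A proper summand of type $a$ would then have degree $a\cdot\theta\notin\mathbb Z$. So the bundles in $\mathcal S'$ are indecomposable, and their nilpotent endomorphisms form a space of dimension $e-1$. The second bound in (3.1) gives $\dim\mathcal S'+e-1\le N-3$. By (B), the preimage of $\mathcal S$ in $\mathcal M_1$ has dimension at most $2N-3$.

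Consequently the preimage of $\mathcal S$ in $\mathcal M$ has dimension at most $2N-2$. By (A), no component of $\mathcal M_0$, $\mathcal M_1$ or $\mathcal M$ lies over the non-simple bundles. Statements (2) and (3) now follow from (C), since the zero section of $J$ has codimension $N+1\ge2$. ∎

We write $D$ for the divisor $\lambda=0$. It is prime, and on $\mathbb P(J)$ it is the relative hyperplane $\mathbb P(T^*)$.

### 3.2. The Projective Model

The stack $\mathbb P(J)$ need not be separated. We want a projective variety with exactly the same prime divisors. Let $d=0$. For a subbundle $E_1\subset E$ of type $a$ put
$$\operatorname{pdeg}E_1=\deg E_1+a\cdot w,\qquad w_{ij}=\frac1{2r}\Big(\sum_{k>j}m_{ik}-\sum_{k<j}m_{ik}\Big).$$
The numbers $w_{ij}$ decrease strictly in $j$, lie in $(-\frac12,\frac12)$, and satisfy $m\cdot w=0$. After adding $\frac12$ they are parabolic weights in the usual sense. The bundle $E$ is *semistable* if $\operatorname{pdeg}E_1\le0$ for all proper nonzero subbundles, and *stable* if all these inequalities are strict.

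**Lemma 3.2.** *The semistable locus is big in $\mathcal B$, and the stable locus is dense.*

*Proof.* Put $E_2=E/E_1$. The weights were chosen so that (2.3) gives
$$\chi(E_2,E_1)-\chi(E_1,E_2)=\chi(E,E_1)-\chi(E_1,E)=2r\operatorname{pdeg}E_1.$$
By Lemma 2.3, $\chi(E_2,E_1)+\chi(E_1,E_2)\le-2$. So the integer $\chi(E_1,E_2)$ is at most $-1$ if $\operatorname{pdeg}E_1\ge0$, and at most $-2$ if $\operatorname{pdeg}E_1>0$.

Deformations of the pair $E_1\subset E$ are governed by the kernel of $\mathcal End(E)\to\mathcal Hom(E_1,E_2)$. Such pairs therefore form a stack of dimension $\dim\mathcal B+\chi(E_1,E_2)$, which proves both claims. ∎

**Theorem 3.3.** *There is a normal projective variety $X_\theta$ of dimension $2N$, with at most cyclic quotient singularities, and a prime divisor $D\subset X_\theta$, such that:*

1. *$X_\theta\setminus D$ is smooth and parametrizes the connections whose parabolic bundle is semistable;*
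2. *a big open subset of $X_\theta$ is the coarse space of a big open substack of $\mathbb P(J)$, and the two divisors called $D$ correspond.*

*If all semistable bundles are stable, then $X_\theta$ is smooth and is a $\mathbb P^N$-bundle over their moduli space.*

*Proof.* By [MS, MY], the semistable locus of $\mathcal B$ is a quotient stack $[R/G]$, where $G$ is a general linear group whose centre acts trivially on $R$. There is a good quotient $R\to\mathsf B$ with $\mathsf B$ projective, and stable bundles correspond to closed orbits with scalar stabilizer.

Put $Z=\mathcal M\times_{\mathcal B}R$. It is affine over $R$ by (A). The $G$-invariant functions on $Z$ form a finitely generated sheaf of algebras $\mathcal R=\bigoplus_{k\ge0}\mathcal R_k$ on $\mathsf B$, graded by the $\mathbb C^*$-action, with $\mathcal R_0=\mathcal O_{\mathsf B}$. Thus $\mathsf C=\operatorname{Spec}\mathcal R$ is a cone over $\mathsf B$, and $\operatorname{Proj}\mathcal R$ is projective.

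Choose $\kappa\in\Lambda$ with $a\cdot\kappa\ne0$ for all parts $a$. This is possible because $m$ is primitive. Let $H$ be the geometric invariant theory quotient of $Z$, relative to $\mathsf C$, for the linearized bundle $\bigotimes(\det\operatorname{gr}_{ij})^{\kappa_{ij}}$. It is projective over $\mathsf C$.

Consider an orbit that is closed in the $\kappa$-semistable locus. Its stabilizer is reductive, and is the group of units of an endomorphism algebra. If this algebra were larger than $\mathbb C$, it would contain a non-trivial idempotent, giving a direct summand of some type $a$. Scaling that summand acts on the linearization with weight $a\cdot\kappa\ne0$, contrary to semistability.

So all closed orbits have scalar stabilizers. It follows that all $\kappa$-semistable orbits are closed in that locus, and that $H$ is a geometric quotient by a free action of $G/\mathbb C^*$. By (D), $H$ is smooth over the $\lambda$-line. It is irreducible by Proposition 3.1.

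For $\lambda\ne0$ all stabilizers are scalar, since the connections are irreducible. So these orbits are already closed in $Z$. The same holds over stable bundles. On both loci the linearized bundle descends to $\mathsf C$, and all their points are $\kappa$-semistable.

Remove from $H$ the preimage of the vertex section of $\mathsf C$, and let $X_\theta$ be the quotient of the rest by $\mathbb C^*$. Since $H\to\mathsf C$ is projective and equivariant, this is a geometric quotient, projective over $\operatorname{Proj}\mathcal R$ [MFK, Proposition 2.18]. The stabilizers are finite, so $X_\theta$ has only cyclic quotient singularities.

The locus $\lambda\ne0$ in $X_\theta$ is the fibre of $H$ over $\lambda=1$, which proves (1). The locus $\lambda=0$ is the image of an open substack of $\mathcal M_0$, so it is irreducible. Over stable bundles the construction gives $\mathbb P(J)$. This identifies $D$ and proves the last assertion.

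Finally, consider the open subset of $X_\theta$ where $E$ is simple. It contains the generic point of $D$. Away from $D$, it is big in $X_\theta$ by Proposition 3.1(2), and big in $\mathbb P(J)$ by Lemma 3.2. This proves (2). ∎

By (2), different choices of $\kappa$ give pseudo-isomorphic varieties.

### 3.3. The Picard Lattice

We write line bundles additively. For any marking, define the following classes on $\mathcal B$:
$$\Theta=-\det R\Gamma(E(-1)),\qquad V(\nu)=\sum\nu_{ij}\det\operatorname{gr}_{ij}\quad(\nu\in\mathbb Z^I).$$
Scalar automorphisms act on $V(\nu)$ with weight $m\cdot\nu$.

If $d=0$, then $\Theta$ has weight zero and has a canonical section, which vanishes exactly where $E$ is non-trivial. This locus is irreducible, with generic bundle $\mathcal O(1)\oplus\mathcal O^{r-2}\oplus\mathcal O(-1)$. The zero is simple, because the unique infinitesimal deformation of that bundle induces a nonzero map $H^0(E(-1))\to H^1(E(-1))$. We denote this prime divisor, and the corresponding one on $X_\theta$, also by $\Theta$. Thus $X_\theta\setminus(D\cup\Theta)$ and $Y_\theta$ are isomorphic in codimension one.

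**Theorem 3.4.** *The divisor class group of $X_\theta$ is*
$$\operatorname{Cl}(X_\theta)=\mathbb ZD\oplus\mathbb Z\Theta\oplus V(\Lambda),\qquad V(\Lambda)\cong\Lambda/\Lambda_0.$$
*The Picard number of $X_\theta$ is $2+\sum_i(l_i-1)$, and $-K_{X_\theta}=(N+1)D$.*

*Proof.* We have $\mathcal B\setminus\Theta=[\mathrm{Fl}/GL_r]$, where $\mathrm{Fl}$ is the product of the $n$ flag varieties. Its Picard group is generated by the classes $\det\operatorname{gr}_{ij}$. The only relations say that $\sum_j\det\operatorname{gr}_{ij}=\det E_{z_i}$ is independent of $i$.

These relations hold on all of $\mathcal B$, since $\det E$ is trivial along $\mathbb P^1$. Functions on $\mathrm{Fl}$ are constant, so no nonzero multiple of $\Theta$ is principal. Hence
$$\operatorname{Pic}\mathcal B=\mathbb Z\Theta\oplus(\mathbb Z^I/\Lambda_0).$$
By Proposition 3.1(1), this is also $\operatorname{Pic}\mathcal B^s$. Passing to $\mathbb P(J)$ adds the summand $\mathbb ZD$. By Theorem 3.3(2), $\operatorname{Cl}(X_\theta)$ consists of the classes of weight zero. This gives the formula. It also gives the Picard number, because quotient singularities are $\mathbb Q$-factorial.

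The relative canonical class of $\mathbb P(J)$ is $-(N+1)D-\det J$. By (C), $\det J$ is the canonical class of the base. So $K_{X_\theta}=-(N+1)D$. ∎

## 4. Schlesinger Dynamic on the Space of Initial Conditions

### 4.1. Pseudo-isomorphisms and Translations

The classes $V(\nu)$ depend on the ordering of the indices. We correct them by putting, for any marking,
$$L(\nu)=-V(\nu)-\tfrac12\rho(\nu)D,\qquad \rho(\nu)=\sum_i\sum_{j\prec k}\min(m_{ij},m_{ik})(\nu_{ij}-\nu_{ik}).\tag{4.1}$$

**Theorem 4.1.** *For every $\mu\in\Lambda$, the Schlesinger transformation $S_\mu$ extends to a pseudo-isomorphism $X_\theta\dashrightarrow X_{\theta+\mu}$ that takes $D$ to $D$. For all $\nu\in\Lambda$,*
$$S_\mu^*L(\nu)=L(\nu)+\langle\mu,\nu\rangle D,\qquad S_\mu^*\Theta=\Theta+L(\mu)+\tfrac12\langle\mu,\mu\rangle D.\tag{4.2}$$

*Proof.* We factor $S_\mu$ into two kinds of changes of marking. Each will be an isomorphism between big open substacks of $\mathcal X$ and of the stack $\mathcal X'$ for the new marking, and each will preserve $\lambda$. Classes are compared on smooth big open substacks. A prime denotes the pull-back of a class from $\mathcal X'$.

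*Step 1: rotation.* Let $j$ be the first label at $z_i$, so that $\operatorname{gr}_{ij}\subset E_{z_i}$. Let $E'\subset E(z_i)$ consist of the sections whose polar part lies in $\operatorname{gr}_{ij}$.

Write $t=z-z_i$, and choose a local frame $(\mathbf v_1,\dots,\mathbf v_{l_i})$ grouped into blocks adapted to the flag. Then
$$(\mathbf v_2,\dots,\mathbf v_{l_i},t^{-1}\mathbf v_1)$$
is a frame of $E'$. It defines a flag independent of the choice. The residue of $\nabla$ is block triangular in the old frame. Hence $\nabla$ is again logarithmic in the new frame, with block triangular residue, and the eigenvalue on the last block is $\lambda(\theta_{ij}+1)$.

The construction is reversible, so it gives an isomorphism $\mathcal X\cong\mathcal X'$. The label $j$ moves to the last place. For $\lambda=1$ the map is $S_\varepsilon$, where $\varepsilon\in\mathbb Z^I$ is the basis vector indexed by $(i,j)$.

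The graded pieces are unchanged up to a constant line, and $E'/E\cong\operatorname{gr}_{ij}$. So $V'(\nu)=V(\nu)$ and $\Theta'=\Theta-V(\varepsilon)$. Since $j$ was first and becomes last,
$$\rho(\varepsilon)=\langle\varepsilon,\varepsilon\rangle,\qquad\rho'(\nu)=\rho(\nu)-2\langle\varepsilon,\nu\rangle.$$
Substituting in (4.1) gives
$$L'(\nu)=L(\nu)+\langle\varepsilon,\nu\rangle D,\qquad\Theta'=\Theta+L(\varepsilon)+\tfrac12\langle\varepsilon,\varepsilon\rangle D.\tag{4.3}$$

*Step 2: the generic residue on $D$.* Let $j\prec k$ be adjacent labels at $z_i$. Let $U$ be the subquotient of the flag with subspace $F=\operatorname{gr}_{ij}$ and quotient $U/F=\operatorname{gr}_{ik}$. Let $A$ be the operator on $U$ induced by $A_i$. For $\lambda=0$ it factors through a map $b:U/F\to F$. We claim that at the generic point of $\mathcal M_0$ this map has the maximal rank
$$c=\min(m_{ij},m_{ik}).$$

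The condition is open, and the *whole* stack $\mathcal M_0$ is irreducible. So one example suffices, however unstable.

Take $E=E_1\oplus E_2\oplus E_3$, where $E_1=\mathcal O(q)^{m_{ij}}$ with $q\gg0$, the bundle $E_2$ is a sum of $m_{ik}$ negative line bundles, $E_3$ is trivial or zero, and the total degree is $d$. Choose the flag at $z_i$ compatibly with this sum, so that $E_1$ and $E_2$ give $\operatorname{gr}_{ij}$ and $\operatorname{gr}_{ik}$. Choose the other flags arbitrarily. For large $q$ there is a map of bundles $E_2\to E_1\otimes\Omega^1(z_i)$ with any prescribed residue. Take a residue of rank $c$ and extend the map by zero. This is the required Higgs field.

*Step 3: transposition.* Remove from $\mathcal X$ the locus where $\lambda=0$ and $\operatorname{rk}b<c$. By Step 2, the remaining open substack $\mathcal U$ is big. On it we keep $(E,\lambda,\nabla)$ and replace $F$ by a subspace $F'\subset U$, so as to exchange $j$ and $k$.

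If $m_{ik}\le m_{ij}$, then $A-\lambda\theta_{ij}$ induces a map $U/F\to U$ that is injective at every point of $\mathcal U$. Let $F'$ be its image.

If $m_{ik}\ge m_{ij}$, then $A-\lambda\theta_{ik}:U\to F$ is surjective at every point of $\mathcal U$. Let $F'$ be its kernel.

The two definitions agree when both apply. In either case $F'$ is a subbundle of rank $m_{ik}$. Since $(A-\lambda\theta_{ij})(A-\lambda\theta_{ik})=0$, the operator $A$ acts on $F'$ as $\lambda\theta_{ik}$ and on $U/F'$ as $\lambda\theta_{ij}$. The operator $A$ is unchanged, and the same construction for the new marking recovers $F$. So we obtain an isomorphism $\mathcal U\cong\mathcal U'$.

In the first case, the composite $U/F\cong F'\to U/F$ is multiplication by $\lambda(\theta_{ik}-\theta_{ij})$. So the determinant of the projection $F'\to U/F$ has divisor $cD$. In the second case the same argument applies to $F\to U/F'$. Since $\det U$ is unchanged, in both cases
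$$\det\operatorname{gr}'_{ik}=\det\operatorname{gr}_{ik}-cD,\qquad \det\operatorname{gr}'_{ij}=\det\operatorname{gr}_{ij}+cD.$$
Therefore
$$V'(\nu)=V(\nu)+c(\nu_{ij}-\nu_{ik})D,\qquad\rho'(\nu)=\rho(\nu)-2c(\nu_{ij}-\nu_{ik}).$$
These changes cancel in (4.1). The bundle $E$ is unchanged, so
$$L'(\nu)=L(\nu),\qquad\Theta'=\Theta.\tag{4.4}$$

*Step 4: composition.* Transpositions do not change the connection, and they can bring any label to the first or last place. Hence $S_\mu$ is a composition of transpositions, rotations and inverse rotations, beginning and ending with the natural ordering. By Proposition 3.1(3) and Theorem 3.3(2), it is a pseudo-isomorphism $X_\theta\dashrightarrow X_{\theta+\mu}$ taking $D$ to $D$.

By bilinearity, performing the substitution (4.2) for $\mu$ and then for $\mu'$ gives the substitution for $\mu+\mu'$. So (4.2) follows from (4.3) and (4.4). ∎

**Remark 4.2.** The intersection form of a Sakai surface has an analogue here. Define a symmetric form on $\operatorname{Pic}(X_\theta)\otimes\mathbb Q$ by
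$$D\bullet D=0,\qquad D\bullet\Theta=1,\qquad\Theta\bullet\Theta=-1,\qquad L(\mu)\bullet L(\nu)=-\langle\mu,\nu\rangle,$$
with all $L(\nu)$ orthogonal to $D$ and $\Theta$. It has exactly one positive direction. With $\alpha=L(\mu)$, Theorem 4.1 reads
$$S_\mu^*x=x+(x\bullet D)\,\alpha-\Big(x\bullet\alpha+\tfrac12(\alpha\bullet\alpha)(x\bullet D)\Big)D.$$
Thus $\Lambda/\Lambda_0$ acts faithfully by isometries fixing the canonical class, through the formula that describes discrete Painlevé equations in [Sak].

### 4.2. $\tau$-Functions and Degree Growth

Define the *degree* of a nonzero regular function on $Y_\theta$ as the least degree of a polynomial in the entries of the $A_i$ that represents it.

**Lemma 4.3.** *A function of degree $p$ has a pole of order exactly $p$ along $D$, and of order at most $p$ along $\Theta$.*

*Proof.* If $f$ has degree $p$, then $\lambda^pf(A/\lambda)$ is regular at the generic point of $D$. So the pole order is at most $p$.

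For the converse, let $W\to\mathrm{Fl}$ be the vector bundle of tuples $(\lambda,A_1,\dots,A_n)$ in which $A_i$ preserves the $i$-th flag and acts on $\operatorname{gr}_{ij}$ as $\lambda\theta_{ij}$. Let $W'\subset W$ be given by $\sum A_i=0$. This sum is always traceless, so there are $r^2-1$ equations. The stack $[W'/GL_r]$ is $\mathcal M\setminus\Theta$. By Proposition 3.1,
$$\dim W'=2N+r^2,\qquad\text{while}\qquad\dim W=2N-1+2r^2.$$
So $W'$ is a complete intersection. It is smooth in codimension one, and hence normal.

The locus $\lambda=0$ in $W$ is $T^*\mathrm{Fl}$. Its structure sheaf has no higher cohomology, by Grauert–Riemenschneider vanishing. Its functions are polynomials in the $A_i$, because it resolves a product of nilpotent orbit closures in $\mathfrak{gl}_r$, and these are normal [KP]. Induction on the degree along the fibres gives both statements for $W$, with $\lambda$ as an additional variable. By the Koszul resolution, every regular function on $W'$ is then a polynomial in $\lambda$ and the $A_i$.

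If $f$ has pole order $q$ along $D$, then $\lambda^qf(A/\lambda)$ is regular on $W'$ and homogeneous of degree $q$. Setting $\lambda=1$ shows that $p\le q$.

Near the generic point of $\Theta$ we have $H^1(E)=0$, and $R\Gamma(E(-1))$ is computed by the evaluation map $H^0(E)\to E_{z_i}$. Its determinant has a simple zero along $\Theta$. The matrix $A_i$ is, up to sign, the conjugate of the residue by this map, so it has at most a simple pole. This proves the last assertion. ∎

Let $\Theta_\mu\subset X_\theta$ be the divisor $S_\mu^*\Theta$. On $Y_\theta$ it is the locus where the transformed bundle is non-trivial, which is the zero divisor of the $\tau$-quotient $\tau_\mu/\tau_0$ of [JM, IMT].

**Theorem 4.4.** *Let $\mu\in\Lambda\setminus\Lambda_0$.*

1. *The divisors $\Theta_\nu$, $\nu\in\Lambda/\Lambda_0$, are prime and pairwise distinct.*
2. *The only prime divisor of $Y_\theta$ at whose generic point $S_\mu:Y_\theta\dashrightarrow Y_{\theta+\mu}$ fails to be a local isomorphism is $\Theta_\mu$. At that point $S_{k\mu}$ is a local isomorphism for every $k\ne1$. Thus the singularity is confined.*
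3. *There is a regular function $\sigma_\mu$ on $Y_\theta$, unique up to a constant factor, with zero divisor $\Theta_\mu+\Theta_{-\mu}$. Its degree is exactly $\langle\mu,\mu\rangle$.*
4. *If $f$ has degree $p$ on $Y_{\theta+\mu}$, then $\sigma_\mu^{\,p}\,S_\mu^*f$ is regular on $Y_\theta$ and has degree exactly $p\,(1+\langle\mu,\mu\rangle)$.*
5. *Fix generators $f_1,\dots,f_q$ of the conjugation invariants of $n$-tuples of matrices, and an ample class on $X_\theta$. Let $d_k$ be the degree of the linear system defining the map $(1:S_{k\mu}^*f_1:\dots:S_{k\mu}^*f_q)$. There are constants $c_1,c_2>0$ such that*
$$c_1k^2\le d_k\le c_2k^2\qquad(k\ge1).$$

*In particular, the algebraic entropy of $S_\mu$ is zero.*

*Proof.* A pseudo-isomorphism takes prime divisors to prime divisors. The classes of the $\Theta_\nu$ are distinct by (4.2) and Theorem 3.4. This proves (1).

The map $S_{k\mu}$ is a local isomorphism at the generic point of every prime divisor of $X_\theta$. Only $D$ and $\Theta_{k\mu}$ are sent outside $Y_{\theta+k\mu}$. Together with (1), this proves (2).

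Adding (4.2) for $\mu$ and for $-\mu$ gives a rational function with
$$\operatorname{div}\sigma_\mu=\Theta_\mu+\Theta_{-\mu}-2\Theta-\langle\mu,\mu\rangle D.\tag{4.5}$$
Units on $Y_\theta$ are constant, since the classes $D$ and $\Theta$ are independent. So (3) follows from Lemma 4.3.

By the same lemma, $S_\mu^*f$ has a pole of order exactly $p$ along $D$, a pole of order at most $p$ along $\Theta_\mu$, and no other poles. This gives (4).

For (5), let $p$ bound the degrees of the $f_i$. The least common polar divisor of the functions $S_{k\mu}^*f_i$ is $u_k\Theta_{k\mu}+v_kD$, with $0\le u_k,v_k\le p$. Formula (4.5), applied on $X_{\theta+k\mu}$, shows that some polynomial in the $f_i$ has a pole along $\Theta$. Hence $u_k\ge1$. Finally,
$$\deg\Theta_{k\mu}=\deg\Theta+k\deg L(\mu)+\tfrac12k^2\langle\mu,\mu\rangle\deg D.$$
This polynomial in $k$ takes positive values and has positive leading coefficient, which proves (5). ∎

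## 5. Examples

### 5.1. Difference Painlevé Equations

For the four types (1.1), Theorem 3.4 gives the Picard numbers $6,8,9,10$. These are the ranks of $D_4,E_6,E_7,E_8$ increased by two. The table evaluates (1.3) on the shifts studied in [DT].

| Spectral type | Transformation | $\mu$ | $\langle\mu,\mu\rangle/r$ |
|---|---|---|---|
| $111,111,111$ | elementary | $(-1,0,0;\ 1,0,0;\ 0,0,0)$ | $4/3$ |
| $111,111,111$ | d-$P(A_2^{(1)*})$ | $(0,-1,0;\ -1,-1,0;\ 1,1,1)$ | $4/3$ |
| $1111,1111,22$ | rank one | $(-1,0,0,0;\ 1,0,0,0;\ 0,0)$ | $3/2$ |
| $1111,1111,22$ | rank two | $(0,0,0,0;\ -1,-1,0,0;\ 1,0)$ | $3/2$ |
| $1111,1111,22$ | d-$P(A_1^{(1)*})$ | $(0,0,0,0;\ -1,-1,-1,-1;\ 2,0)$ | $2$ |

The last column agrees with the squared lengths, in the weight lattices of $E_6$ and $E_7$, of the translation vectors computed in [DT] from the explicit maps.

### 5.2. Garnier Systems

Let $r=2$, with multiplicities $11$ at an odd number $n\ge5$ of poles. Then $N=n-3$ and $w_{ij}=\pm\frac14$. No line subbundle has parabolic degree zero, so every semistable bundle is stable. By [Cas], $\mathsf B$ is the variety of $\frac{n-5}2$-planes in a smooth intersection of two quadrics in $\mathbb P^{n-1}$. The space of initial conditions is therefore a smooth $\mathbb P^{n-3}$-bundle over this variety, and
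$$\langle\mu,\mu\rangle=\sum_i(\mu_{i1}-\mu_{i2})^2.$$
For $n=5$ it is a $\mathbb P^2$-bundle over a quartic del Pezzo surface, with Picard number $7$.

### 5.3. Systems with Three Poles

Let $n=3$ and $r\ge3$, with all multiplicities equal to one. These systems have no continuous deformation parameters. The variety $X_\theta$ has dimension $(r-1)(r-2)$ and Picard number $3r-1$.

An elementary transformation lowers one index and raises one at another pole, so $\langle\mu,\mu\rangle=2(r-1)$. For its $k$-th iterate, the polynomial $\sigma_{k\mu}$ has degree exactly $2(r-1)k^2$. The case $r=3$ is the first example of [DT].

## 6. Conclusion

We have shown that Schlesinger dynamic has a space of initial conditions for any number of accessory parameters. As for surfaces, it preserves an anticanonical divisor and acts on a Lorentzian lattice by translations. The translation and the degrees of the $\tau$-functions can be read from the Riemann scheme, without computing or resolving the map.

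Our method does not cover imprimitive types, the four excluded series, or non-generic indices. For the excluded series Lemma 2.3 fails, and for non-generic indices reducible or resonant connections appear. We have also not proved a converse in the spirit of Sakai's classification. It would be interesting to characterize the pairs $(X_\theta,D)$ without reference to a linear system.

## References

[AL] D. Arinkin, S. Lysenko, *On the moduli of $SL(2)$-bundles with connections on $\mathbb P^1\setminus\{x_1,\dots,x_4\}$*, Int. Math. Res. Not. (1997).

[Boa] P. Boalch, *Quivers and difference Painlevé equations*, CRM Proc. Lecture Notes 47 (2009), arXiv:0706.2634.

[BRg] I. Biswas, N. Raghavendra, *Line bundles over a moduli space of logarithmic connections on a Riemann surface*, Geom. Funct. Anal. 15 (2005).

[BRm] I. Biswas, S. Ramanan, *An infinitesimal study of the moduli of Hitchin pairs*, J. London Math. Soc. 49 (1994).

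[Cas] C. Casagrande, *Rank 2 quasiparabolic vector bundles on $\mathbb P^1$ and the variety of linear subspaces contained in two odd-dimensional quadrics*, Math. Z. 280 (2015).

[CB] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001).

[CT] A. S. Carstea, T. Takenawa, *Space of initial conditions and geometry of two 4-dimensional discrete Painlevé equations*, J. Phys. A 52 (2019).

[DR] M. Dettweiler, S. Reiter, *Middle convolution of Fuchsian systems and the construction of rigid differential systems*, J. Algebra 318 (2007).

[DST] A. Dzhamay, H. Sakai, T. Takenawa, *Discrete Schlesinger transformations, their Hamiltonian formulation, and difference Painlevé equations*, arXiv:1302.2972.

[DT] A. Dzhamay, T. Takenawa, *Geometric analysis of reductions from Schlesinger transformations to difference Painlevé equations*, arXiv:1408.3778.

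[IMT] M. Ishikawa, T. Mano, T. Tsuda, *Determinant structure for $\tau$-function of holonomic deformation of linear differential equations*, Comm. Math. Phys. 363 (2018).

[IS] M. Inaba, M.-H. Saito, *Moduli of regular singular parabolic connections with given spectral type on smooth projective curves*, J. Math. Soc. Japan 70 (2018).

[JM] M. Jimbo, T. Miwa, *Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II*, Physica D 2 (1981).

[Kac] V. Kac, *Infinite root systems, representations of graphs and invariant theory*, Invent. Math. 56 (1980).

[Kat] N. Katz, *Rigid Local Systems*, Princeton University Press, 1996.

[KdV] *Staircase reductions of the discrete KdV equation as pseudo-automorphisms in arbitrarily high dimension*, arXiv:2612.09364.

[KP] H. Kraft, C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. 53 (1979).

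[LS] F. Loray, M.-H. Saito, *Lagrangian fibrations in duality on moduli spaces of rank 2 logarithmic connections over the projective line*, Int. Math. Res. Not. (2015).

[Mat] T. Matsumoto, *Moduli spaces of logarithmic connections associated with difference Painlevé equations of type $E_n^{(1)}$*, arXiv:2610.29698.

[MFK] D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.

[MS] V. B. Mehta, C. S. Seshadri, *Moduli of vector bundles on curves with parabolic structures*, Math. Ann. 248 (1980).

[MY] M. Maruyama, K. Yokogawa, *Moduli of parabolic stable sheaves*, Math. Ann. 293 (1992).

[Rai] E. M. Rains, *The birational geometry of noncommutative surfaces*, arXiv:1907.11301.

[Sak] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Comm. Math. Phys. 220 (2001).

[Sim] C. Simpson, *The Hodge filtration on nonabelian cohomology*, Proc. Sympos. Pure Math. 62, Part 2 (1997).

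[Soi] A. Soibelman, *The moduli stack of parabolic bundles over the projective line, quiver representations, and the Deligne–Simpson problem*, arXiv:1310.1144.

[Tak1] T. Takenawa, *Algebraic entropy and the space of initial values for discrete dynamical systems*, J. Phys. A 34 (2001).

[Tak2] T. Takenawa, *Space of initial conditions for the four-dimensional Fuji–Suzuki–Tsuda system*, RIMS Kôkyûroku Bessatsu B87 (2021).

[Tak3] T. Takenawa, *Space of initial conditions for the four-dimensional Garnier system revisited*, RIMS Kôkyûroku Bessatsu B96 (2024).

[TT] T. Tsuda, T. Takenawa, *Tropical representation of Weyl groups associated with certain rational varieties*, Adv. Math. 221 (2009).
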